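# An elementary proof of the sharp and maximal trace theorems on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrndt, Gesztesy and Mitrea extended the Dirichlet and Neumann traces to the maximal domain of $-\Delta+V$ on an arbitrary bounded Lipschitz domain, with sharp regularity up to the endpoints $H^{1/2}$ and $H^{3/2}$. We give a short proof of their theorem, and of the endpoint trace theorems on which it rests, from textbook facts. The analytic core is the $L^2$ form of Dahlberg's area integral estimate. We obtain it, in every dimension and for every Lipschitz constant, from two integrations by parts against the Green function with pole at infinity. No harmonic measure estimates, maximal functions, Carleson measure theory or singular integrals are used.

## 1. Introduction

### 1.1. The theorems

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outer normal $\nu$. We write $\|\cdot\|$, $\|\cdot\|_s$ and $\|\cdot\|_{r,\Gamma}$ for the norms of $L^2(\Omega)$, $H^s(\Omega)$ and $H^r(\Gamma)$. The inner product $(\cdot,\cdot)$ of $L^2(\Omega)$ and the boundary pairings $\langle\cdot,\cdot\rangle$ are linear in the second argument. A star on a space denotes its conjugate dual, and $\mathring H^k(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^k(\Omega)$. Put

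$$X^s=\{u\in H^s(\Omega):\Delta u\in L^2(\Omega)\},\qquad \|u\|_{X^s}=\|u\|_s+\|\Delta u\|.$$

**Theorem A (sharp traces).** *Let $\frac12\le s\le\frac32$.*

*(a) The maps $u\mapsto u|_\Gamma$ and $u\mapsto\nu\cdot\nabla u|_\Gamma$ on $C^\infty(\overline\Omega)$ extend uniquely to bounded operators $\gamma_D:X^s\to H^{s-1/2}(\Gamma)$ and $\gamma_N:X^s\to H^{s-3/2}(\Gamma)$, compatibly for different $s$. The following maps are isomorphisms:*

$$(1-\Delta,\gamma_D):X^s\to L^2(\Omega)\times H^{s-1/2}(\Gamma),\qquad (1-\Delta,\gamma_N):X^s\to L^2(\Omega)\times H^{s-3/2}(\Gamma).$$

*(b) Let $Z$ be the Besov space $B^{s-2}_{2,1}$, or $H^{s-2+\varepsilon}$ with $\varepsilon>0$. Then $u\mapsto u|_\Gamma$ extends uniquely, and compatibly with (a), to an operator*

$$\gamma_D:\{u\in H^s(\Omega):\Delta u\in Z(\Omega)\}\to H^{s-1/2}(\Gamma)$$

*that is bounded for the graph norm. It has a bounded right inverse whose values are harmonic. For $u\in X^{3/2}$ one has $\gamma_Nu=\nu\cdot\gamma_D\nabla u$.*

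Now let $V\in L^\infty(\Omega)$ be real and $A=-\Delta+V$. The maximal domain of $A$ is $X^0$. Let $A_D$ and $A_N$ be the restrictions of $A$ to $X^1\cap\ker\gamma_D$ and $X^1\cap\ker\gamma_N$. Define

$$\mathscr G_D=\gamma_D(\operatorname{dom}A_N),\qquad \mathscr G_N=\gamma_N(\operatorname{dom}A_D),\qquad \omega(f,g)=(f,\Delta g)-(\Delta f,g).$$

The main theorem is the following. It is [BGM, Theorem 1.2], with the same numbering of items.

**Theorem B (maximal traces).**

*(i) $\mathscr G_D$ and $\mathscr G_N$ carry natural Hilbert space structures, and $\gamma_D,\gamma_N$ extend by continuity to bounded surjections $\widetilde\gamma_D:X^0\to\mathscr G_N^*$ and $\widetilde\gamma_N:X^0\to\mathscr G_D^*$.*

*(ii) $\ker\widetilde\gamma_D=\operatorname{dom}A_D$ and $\ker\widetilde\gamma_N=\operatorname{dom}A_N$. For $f\in X^0$ and $0\le r\le1$,*

$$\widetilde\gamma_Df\in H^r(\Gamma)\ \Longrightarrow\ f\in H^{r+1/2}(\Omega),\quad \|f\|_{r+1/2}\le C\big(\|\Delta f\|+\|\widetilde\gamma_Df\|_{r,\Gamma}\big),$$

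$$\widetilde\gamma_Nf\in H^{-r}(\Gamma)\ \Longrightarrow\ f\in H^{3/2-r}(\Omega),\quad \|f\|_{3/2-r}\le C\big(\|f\|+\|\Delta f\|+\|\widetilde\gamma_Nf\|_{-r,\Gamma}\big).$$

*(iii) $\ker\widetilde\gamma_D\cap\ker\widetilde\gamma_N=\mathring H^2(\Omega)$.*

*(iv) Every element of $\mathscr G_N$ is $\gamma_Ng$ for some $g\in X^{3/2}$ with $\gamma_Dg=0$. For all such $g$ and all $f\in X^0$, $\langle\widetilde\gamma_Df,\gamma_Ng\rangle=\omega(f,g)$.*

*(v) Every element of $\mathscr G_D$ is $\gamma_Dg$ for some $g\in X^{3/2}$ with $\gamma_Ng=0$. For all such $g$ and all $f\in X^0$, $\langle\widetilde\gamma_Nf,\gamma_Dg\rangle=-\omega(f,g)$.*

*(vi) $\operatorname{dom}A_D=X^{3/2}\cap\ker\gamma_D$ and $\operatorname{dom}A_N=X^{3/2}\cap\ker\gamma_N$. On these spaces the $X^s$-norms, $0\le s\le\frac32$, are equivalent. The maps $\gamma_D:\operatorname{dom}A_N\to\mathscr G_D$ and $\gamma_N:\operatorname{dom}A_D\to\mathscr G_N$ are bounded surjections with kernel $\mathring H^2(\Omega)$. For $0\le s\le\frac32$,*

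$$\|\varphi\|_{\mathscr G_D}\approx\inf\{\|g\|_{X^s}:g\in X^{3/2},\ \gamma_Ng=0,\ \gamma_Dg=\varphi\},$$

$$\|\psi\|_{\mathscr G_N}\approx\inf\{\|g\|_{X^s}:g\in X^{3/2},\ \gamma_Dg=0,\ \gamma_Ng=\psi\}.$$

*Here $X^{3/2},\gamma_D,\gamma_N$ may be replaced by $X^0,\widetilde\gamma_D,\widetilde\gamma_N$, and in the second line $\|g\|_{X^s}$ may be replaced by $\|\Delta g\|$. The embeddings*

$$\mathscr G_D\hookrightarrow H^1(\Gamma)\hookrightarrow L^2(\Gamma)\hookrightarrow H^{-1}(\Gamma)\hookrightarrow\mathscr G_D^*,\qquad \mathscr G_N\hookrightarrow L^2(\Gamma)\hookrightarrow\mathscr G_N^*$$

*are continuous with dense range, and the pairings are compatible with the inner product of $L^2(\Gamma)$.*

*(vii) If $z\in\rho(A_D)$ and $\varphi\in\mathscr G_N^*$, the problem $(A-z)f=0$, $\widetilde\gamma_Df=\varphi$ has a unique solution $f\in X^0$, and $\|f\|_{X^0}\le C\|\varphi\|_{\mathscr G_N^*}$. The same holds for $(A-z)f=0$, $-\widetilde\gamma_Nf=\varphi$, with $z\in\rho(A_N)$ and $\varphi\in\mathscr G_D^*$. The constants depend only on $\Omega,n,z,V$.*

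### 1.2. Previous proofs

Gesztesy and Mitrea [GM] constructed the maximal traces on quasi-convex domains. Behrndt and Micheler [BM] did so for the Laplacian on Lipschitz domains, using quasi boundary triples and taking the $H^{3/2}$ theory as known. Theorem B in full is due to Behrndt, Gesztesy and Mitrea. For Theorem A see [BGM, Theorems 3.6 and 3.8, Corollaries 3.7 and 5.7].

The difficulty lies in the endpoint theory that these papers import:

- solvability of the $L^2$ Dirichlet, regularity and Neumann problems with nontangential maximal estimates [D1, JK1, Ve];
- boundedness and invertibility of layer potentials [Ve, FMM];
- Sobolev estimates for the inhomogeneous problems [JK2, FMM];
- Dahlberg's area integral estimate [D2], which links $L^2(\Gamma)$ to $H^{1/2}(\Omega)$.

Jerison and Kenig [JK3] recently reviewed the proofs of the last estimate. The conformal mapping proofs work only in the plane. In $\mathbb R^n$ there are Dahlberg's good-$\lambda$ proof, proofs through boundary value problems and layer potentials [Mi, FMM], and the proof in [DKPV], written out for the Laplacian in [JK3]. That proof is the most direct one I know. It uses an adapted distance function, Carleson measures and the nontangential maximal function. The maximal function must then be controlled by the boundary data through a separate theorem.

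### 1.3. What is new

The theorems are known. The contribution is a proof that uses none of the four items above and no lemma from [BGM], [BM] or [GM]. It has three parts.

1. **One explicit function gives the area integral estimate (§3).** Let $G$ be the Green function with pole at infinity of a graph domain. We apply Green's formula to
$$\frac{u^2}{\partial_nG}\Big(9M^2+\frac{|\nabla'G|^2}{(\partial_nG)^2}\Big),$$
where $M$ is the Lipschitz constant. This bounds the area integral directly by the $L^2$ norm of the boundary values. It also bounds the only error term in the converse inequality. To my knowledge this argument is new.
2. **One translation gives $H^{3/2}$ regularity (§4).** For each boundary condition, we compare the weak solution with a vertical translate of itself and apply the first part.
3. **Green's formula defines the maximal traces (§6).** No Weyl functions or boundary triples are needed.

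Several ideas are borrowed. The first part is a real-variable analogue of the planar argument of Coifman, Jones and Semmes [CJS], and the extra factor in the function above is in the spirit of Uchiyama's lemma (see [PTW]). The comparison of $G/\partial_nG$ with the distance to the boundary is familiar from Caffarelli [Ca], and Feneuil, Li and Zhuge [FLZ] use $G/|\nabla G|$ as a transversal variable. The converse inequality adapts the integrations by parts of [DKPV, KKPT]. The translation argument follows Savaré [Sa] and is a discrete form of the Rellich–Nečas identity. Lemma 4 is a standard duality argument, also used in [BGM, Lemma 2.13]. Section 6 is the transposition method of [LM], as in [GM, BM].

The memoir [BGM] contains further results that are not part of Theorem B, such as those on pointwise nontangential limits and on manifolds. They are not treated here.

## 2. Standard facts

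We use classical properties of harmonic functions [GT]: Perron's method, the maximum principle, Hopf's lemma, reflection, interior gradient estimates, and smoothness up to a smooth boundary. We also use the following facts about Sobolev spaces on Lipschitz domains [Mc, Chapter 3 and Appendix B].

**(S1)** For every $r\in\mathbb R$, $C_c^\infty(\Omega)$ is dense in $\{F\in H^r(\mathbb R^n):\operatorname{supp}F\subset\overline\Omega\}$.

**(S2)** With the value $\infty$ allowed,
$$\|u\|_{1/2}^2\approx\|u\|^2+\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{n+1}}\,dx\,dy,\qquad \|u\|_{3/2}\approx\|u\|+\|\nabla u\|_{1/2}.$$

**(S3)** The spaces $H^s(\Omega)$, and the spaces $H^r(\Gamma)$ with $|r|\le1$, form real interpolation scales. In particular,
$$\|u\|_{1/2}^2\approx\int_0^\infty K(t,u)^2\,\frac{dt}{t^2},\qquad K(t,u)=\inf_{v\in H^1(\Omega)}\big(\|u-v\|+t\|v\|_1\big).$$

**(S4)** The trace $\gamma_D:H^s(\Omega)\to H^{s-1/2}(\Gamma)$ is bounded for $\frac12<s<\frac32$. For $s=1$ it is onto, with kernel $\mathring H^1(\Omega)$.

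As usual, $\gamma_N:X^1\to H^{-1/2}(\Gamma)$ is defined by

$$\langle\gamma_D\zeta,\gamma_Nu\rangle=(\nabla\zeta,\nabla u)+(\zeta,\Delta u),\qquad\zeta\in H^1(\Omega).\tag{1}$$

Let $\mathcal H^s=\{h\in H^s(\Omega):\Delta h=h\}$. The space $\mathcal H^1$ is the orthogonal complement of $\mathring H^1(\Omega)$ in $H^1(\Omega)$. By (S4), (1) and the Riesz representation theorem,

$$\gamma_D:\mathcal H^1\to H^{1/2}(\Gamma)\quad\text{and}\quad\gamma_N:\mathcal H^1\to H^{-1/2}(\Gamma)\quad\text{are isomorphisms.}\tag{2}$$

Finally, the chain rule and approximation by smooth functions give

$$\|\gamma_Du\|_{1,\Gamma}+\|\gamma_Nu\|_{0,\Gamma}\lesssim\|\gamma_Du\|_{0,\Gamma}+\|\gamma_D\nabla u\|_{0,\Gamma}\lesssim\|u\|_2,\qquad u\in H^2(\Omega).\tag{3}$$

## 3. The key inequality

Write $x=(x',x_n)$, and let $\nabla'$ and $\operatorname{div}'$ act on $x'$.

**Proposition 1.** *Let $\phi:\mathbb R^{n-1}\to\mathbb R$ be $M$-Lipschitz, $M\ge1$. Let $\delta(x)=x_n-\phi(x')$ and $D=\{\delta>0\}$. For real $u\in C_c^\infty(\mathbb R^n)$ put*

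$$T=\int_{\mathbb R^{n-1}}u(x',\phi(x'))^2\,dx',\qquad S=\int_D\delta\,|\nabla u|^2,\qquad R=\int_D\delta\,|u\Delta u|.$$

*Then $S\lesssim T+R$ and $T\lesssim S+R$, with constants depending only on $n$ and $M$.*

*Proof.* For fixed $u$, the three integrals are continuous under locally uniform convergence of $\phi$. We may therefore assume $\phi\in C_c^\infty(\mathbb R^{n-1})$: truncate $\phi$ between $\pm(L-M|x'|)_+$ with $L$ large, and mollify.

**Step 1: the Green function.** Let $k$ be the harmonic function in $D$ that equals $x_n$ on $\partial D$ and tends to $0$ at infinity. It exists by Perron's method, since multiples of $(x_n+L)|x+Le_n|^{-n}$ with $L>\sup|\phi|$ are barriers at infinity. It is smooth on $\overline D$. Outside a large ball, $D$ is a half-space on whose boundary $k$ vanishes. Odd reflection and the gradient estimate give $\nabla k\to0$ at infinity.

Set
$$G=x_n-k,\qquad w=\partial_nG.$$
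Then $G$ is harmonic and vanishes on $\partial D$, and $G>0$ in $D$ by the maximum principle. On $\partial D$ we have $\nabla G=w\,(-\nabla\phi,1)$, with $w>0$ by Hopf's lemma.

Let $\mathcal C=\{\xi:\xi_n\ge M|\xi'|\}$. For $\xi\in\mathcal C$, the harmonic function $\xi\cdot\nabla G$ is nonnegative on $\partial D$ and at infinity, hence in $D$. It follows that, on $\overline D$,

$$w>0,\qquad |p|\le M,\qquad\text{where }p=\nabla'G/w.$$

The identities $\nabla'w=\partial_n(wp)$ and $\Delta G=0$ give

$$\nabla'w=p\,\partial_nw+w\,\partial_np,\qquad (1+|p|^2)\,\partial_nw=-w\,(\operatorname{div}'p+p\cdot\partial_np).$$

Therefore

$$|\nabla w|\lesssim w\,|\nabla p|.\tag{4}$$

**Step 2: comparison with the distance.** We claim that

$$G\approx\delta w.\tag{5}$$

The gradient estimate for positive harmonic functions gives $|\nabla G|\lesssim G/\delta$ and $|\nabla w|\lesssim w/\delta$. The first of these implies $\delta w\lesssim G$.

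For the converse, extend $G$ by zero. It is then subharmonic in $\mathbb R^n$ and nondecreasing in every direction of $\mathcal C$. Fix $x\in D$, and put $t=\delta(x)$ and $x^+=x+4Mte_n$. For $y\in B(x,2t)$ we have $x^+-y\in\mathcal C$, so $G(y)\le G(x^+)$. Moreover $G$ vanishes on the cone $x-te_n-\mathcal C$, which fills a fraction $\theta=\theta(n,M)>0$ of this ball. The sub-mean value inequality gives $G(x)\le(1-\theta)G(x^+)$. Hence

$$\theta\,G(x)\le G(x^+)-G(x)=\int_0^{4Mt}w(x+re_n)\,dr\lesssim t\,w(x),$$

where we used $|\partial_n\log w|\lesssim1/t$ along the segment. This proves (5).

**Step 3: the first inequality.** Put $f=u/w$ and

$$\Phi=wf^2\,(9M^2+|p|^2).$$

Let $\mathcal L=\Delta+2\nabla\log w\cdot\nabla$. Since $w$ is harmonic, $\Delta(wg)=w\mathcal Lg$ for every smooth $g$. In particular $\mathcal Lp_j=0$ and $w\mathcal Lf=\Delta u$. The product rule $\mathcal L(g_1g_2)=g_1\mathcal Lg_2+g_2\mathcal Lg_1+2\nabla g_1\cdot\nabla g_2$ yields

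$$\Delta\Phi=2(9M^2+|p|^2)\big(w|\nabla f|^2+f\Delta u\big)+2wf^2|\nabla p|^2+8wf\sum_{j<n}p_j\,\nabla f\cdot\nabla p_j.$$

The last term is at most $w\,(16M^2|\nabla f|^2+f^2|\nabla p|^2)$ in absolute value. Thus

$$w\big(|\nabla f|^2+f^2|\nabla p|^2\big)\le\Delta\Phi+20M^2\,\frac{|u\Delta u|}{w}.$$

Since $\nabla u=w\nabla f+f\nabla w$, it follows from (4) that

$$\frac{|\nabla u|^2+u^2|\nabla p|^2}{w}\lesssim\Delta\Phi+20M^2\,\frac{|u\Delta u|}{w}.\tag{6}$$

The function $\Phi$ is smooth on $\overline D$ and has bounded support. By Green's formula,

$$\int_DG\,\Delta\Phi=\int_{\partial D}\Phi\,|\nabla G|\,d\sigma\lesssim T.$$

Multiply (6) by $G$, integrate, and use (5). This gives

$$S+Q\lesssim T+R,\qquad\text{where }Q=\int_D\delta\,u^2|\nabla p|^2.\tag{7}$$

**Step 4: the second inequality.** Put $U=u^2$ and

$$a=\frac{\nabla G}{|\nabla G|^2}=\frac{(p,1)}{w(1+|p|^2)},\qquad Y=(\partial_nU)\,a-(a\cdot\nabla U)\,e_n+a_n\nabla U.$$

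Since $a\cdot\nabla G=1$ and $wa=a_n\nabla G$, we have $Y\cdot\nabla G=\partial_nU$. In the divergence of the first two terms of $Y$, the second derivatives of $U$ cancel. Hence

$$\operatorname{div}Y=a_n\Delta U+(\operatorname{div}a)\,\partial_nU+(\nabla a_n-\partial_na)\cdot\nabla U.$$

Also $|a|\le1/w$, and $|\nabla a|\lesssim|\nabla p|/w$ by (4). As $G=0$ on $\partial D$, (5) gives

$$T=-\int_D\partial_nU=\int_DG\operatorname{div}Y\lesssim\int_D\delta\,\big(|\nabla u|^2+|u\Delta u|+|u||\nabla p||\nabla u|\big)\le S+R+\sqrt{SQ}.$$

By (7), $Q\lesssim T+R$. Young's inequality now gives $T\lesssim S+R$. ∎

## 4. Two estimates for solutions of $\Delta h=h$

Cover $\Gamma$ by finitely many open balls $B_j$ such that $\Omega\cap B_j=D_j\cap B_j$, where $D_j=\{\delta_j>0\}$ is a Lipschitz graph domain in rotated coordinates. Choose real $\chi_j\in C_c^\infty(B_j)$ with $\sum_j\chi_j=1$ near $\Gamma$. A function on $\Omega\cap B_j$ that vanishes near $\partial B_j$ is extended by zero to $\Omega$ and to $D_j$. When working in one chart we drop the index $j$.

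For $v\in L^2(\Omega)$ define the seminorm $[v]\in[0,\infty]$ by

$$[v]^2=\sum_j\limsup_{t\downarrow0}\frac1t\int_{\{0<\delta_j<t\}}|\chi_jv|^2.$$

If $v\in H^1(\Omega)$, the slices $r\mapsto(\chi v)(\cdot,\phi(\cdot)+r)$ are continuous from $[0,\infty)$ to $L^2(\mathbb R^{n-1})$. Therefore

$$[v]\approx\|\gamma_Dv\|_{0,\Gamma},\qquad v\in H^1(\Omega).\tag{8}$$

In the proofs of the next two lemmas we may assume that all functions are real.

**Lemma 2.** *For $v\in\mathcal H^0$ we have $\|v\|_{1/2}\approx\|v\|+[v]$, with the value $\infty$ allowed.*

*Proof.* Let $S_j=\int_{D_j}\delta_j|\nabla(\chi_jv)|^2$. We show that the squares of both sides are comparable to $\|v\|^2+\sum_jS_j$. Fix a chart and put $u=\chi v$.

*Comparison with $[v]$.* For $t>0$, $u$ agrees on $\{\delta\ge t\}$ with a function in $C_c^\infty(\mathbb R^n)$. Apply Proposition 1 to the graph of $\phi+t$, and call the three integrals $T(t),S(t),R(t)$. They are finite. We have

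$$u\Delta u=2v\,\nabla\chi\cdot\nabla u+(\chi^2+\chi\Delta\chi-2|\nabla\chi|^2)\,v^2,$$

so $R(t)\lesssim\|v\|\,S(t)^{1/2}+\|v\|^2$. It follows that $T(t)+\|v\|^2\approx S(t)+\|v\|^2$, uniformly in $t$. Now $S(t)\uparrow S_j$ as $t\downarrow0$, and $\int_0^tT(r)\,dr=\int_{\{0<\delta<t\}}u^2$. Averaging and summing over $j$ gives

$$\|v\|^2+[v]^2\approx\|v\|^2+\sum_jS_j.$$

*The bound $S_j\lesssim\|v\|_{1/2}^2$.* Let $x\in\Omega$ and $r=\frac12\operatorname{dist}(x,\Gamma)$. Let $\eta_r$ be a standard radial mollifier supported in $B(0,r)$. The mean value property for $\Delta v=v$ gives $(\eta_r*\nabla v)(x)=c_r\nabla v(x)$, where $c_r=\int\eta_r(y)e^{y_1}dy\ge1$. Hence

$$|\nabla v(x)|\le\Big|\int\nabla\eta_r(x-y)\,(v(y)-v(x))\,dy\Big|.$$

By the Cauchy–Schwarz inequality,

$$r\,|\nabla v(x)|^2\lesssim\int_{B(x,r)}\frac{|v(y)-v(x)|^2}{|x-y|^{n+1}}\,dy.$$

Integrate in $x$ and use (S2), noting that $\delta\lesssim r$ on $\Omega\cap\operatorname{supp}\chi$.

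*The bound $\|v\|_{1/2}^2\lesssim\|v\|^2+\sum_jS_j$.* Let $u_t=u(\cdot+te_n)$ on $D$ and $\alpha(t)=\|\nabla u_t\|_{L^2(D)}$. By Fubini's theorem, $\int_0^\infty\alpha^2=S_j$. For $t$ less than some fixed $t_0$, $u_t$ vanishes near $\partial B$ and outside $B$, so it belongs to $H^1(\Omega)$. Since $\|u-u_t\|\le\int_0^t\alpha$,

$$\frac{K(t,u)}{t}\lesssim\frac1t\int_0^t\alpha+\alpha(t)+\|u\|,\qquad 0<t<t_0.$$

For $t\ge t_0$ use $K(t,u)\le\|u\|$. Hardy's inequality and (S3) give $\|u\|_{1/2}^2\lesssim S_j+\|v\|^2$. The remaining piece $(1-\sum_j\chi_j)v$ has $H^1$-norm $\lesssim\|v\|$, by the interior gradient estimate. ∎

**Lemma 3.** *Let $h\in\mathcal H^1$, and let $m$ be either $\|\gamma_Dh\|_{1,\Gamma}$ or $\|\gamma_Nh\|_{0,\Gamma}$. If $m<\infty$, then $h\in H^{3/2}(\Omega)$ and $\|h\|_{3/2}\lesssim m$.*

*Proof.* By (2), $\|h\|_1\lesssim m$. Fix a chart and put $u=\chi h$. Then $\|u\|_{H^1(D)}+\|\Delta u\|_{L^2(D)}\lesssim m$. We show that

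$$E(t):=\frac1t\int_{\{0<\delta<t\}}|\nabla u|^2\lesssim m^2\qquad(t>0).\tag{9}$$

This suffices. Indeed, $\chi\nabla h=\nabla u-h\nabla\chi$ and $h\nabla\chi\in H^1(D)$, so (9) gives $[\partial_kh]\lesssim m$ for each $k$. Lemma 2, applied to $\partial_kh$, and (S2) then give the result.

*Neumann case.* Let $g=\chi\gamma_Nh+(\nu\cdot\nabla\chi)\gamma_Dh$, so that $\|g\|_{L^2(\partial D)}\lesssim m$. By (1) and the product rule,

$$\int_D\nabla u\cdot\nabla\zeta=\int_{\partial D}g\,\zeta\,d\sigma-\int_D\zeta\,\Delta u,\qquad\zeta\in H^1(D).$$

Take $\zeta=u-u_t$, where $u_t=u(\cdot+te_n)$. Integration along vertical segments gives $\|\zeta\|_{L^2(D)}\lesssim tm$ and $\|\zeta\|_{L^2(\partial D)}\lesssim t\,E(t)^{1/2}$. Therefore

$$tE(t)=\int_D\big(|\nabla u|^2-|\nabla u_t|^2\big)\le2\int_D\nabla u\cdot\nabla\zeta\lesssim tm\,E(t)^{1/2}+tm^2,$$

which is (9).

*Dirichlet case.* The boundary function $b(x')=u(x',\phi(x'))$ satisfies $\|b\|_{H^1(\mathbb R^{n-1})}\lesssim m$. Translate $u$ upwards and fill the gap with $b$:

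$$v(x)=\begin{cases}b(x'),&0<\delta(x)\le t,\\ u(x-te_n),&\delta(x)>t.\end{cases}$$

Then $\zeta=v-u$ lies in $H^1(D)$, has zero trace, and satisfies $\|\zeta\|_{L^2(D)}\lesssim tm$. Hence

$$\int_D|\nabla\zeta|^2=\int_D\big(|\nabla v|^2-|\nabla u|^2\big)-2\int_D\nabla u\cdot\nabla\zeta=t\int_{\mathbb R^{n-1}}|\nabla b|^2+2\int_D\zeta\,\Delta u\lesssim tm^2.$$

On $\{0<\delta<t\}$ we have $\nabla u=(\nabla b,0)-\nabla\zeta$, and (9) follows. ∎

## 5. Proof of Theorem A

Recall that $\|v\|_{B^s_{2,1}(\mathbb R^n)}=\sum_{k\ge0}2^{ks}\|v_k\|_{L^2}$, where $v=\sum v_k$ is the dyadic frequency decomposition. The space $B^s_{2,1}(\Omega)$ consists of restrictions, with the quotient norm. Clearly $H^{s+\varepsilon}\subset B^s_{2,1}\subset H^s$.

**Lemma 4.** *Let $s\ge0$, and let $Z$ be $B^{s-2}_{2,1}$ or $H^{s-2+\varepsilon}$ with $\varepsilon>0$. Then $C^\infty(\overline\Omega)$ is dense in $\{u\in H^s(\Omega):\Delta u\in Z(\Omega)\}$. In particular it is dense in $X^s$ for $0\le s\le\frac32$.*

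*Proof.* By the Hahn–Banach theorem, a bounded functional on this space has the form $\ell(u)=F_1(u)+F_2(\Delta u)$, with $F_1,F_2$ bounded functionals on $H^s(\Omega)$ and $Z(\Omega)$. Composing with restriction, we regard them as functionals on $H^s(\mathbb R^n)$ and $Z(\mathbb R^n)$. Test functions are dense in both spaces, so $F_1,F_2$ are distributions supported in $\overline\Omega$, with $F_1\in H^{-s}(\mathbb R^n)$.

Suppose $\ell$ vanishes on $C^\infty(\overline\Omega)$. Then $\Delta F_2=-F_1$ in $\mathbb R^n$. Since $F_2$ has compact support, the Fourier transform shows that $F_2\in H^{2-s}(\mathbb R^n)$. By (S1) there are $\zeta_k\in C_c^\infty(\Omega)$ with $\zeta_k\to F_2$ in $H^{2-s}(\mathbb R^n)$. Then $-\Delta\zeta_k\to F_1$ in $H^{-s}(\mathbb R^n)$. As $Z\subset H^{s-2}$,

$$\ell(u)=\lim_k\big(-u(\Delta\zeta_k)+(\Delta u)(\zeta_k)\big)=0$$

for every $u$ in the space. ∎

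**Proof of (a).** For $F\in L^2(\Omega)$, define $\mathcal NF\in H^2(\Omega)$ by extending $F$ by zero, applying the Fourier multiplier $(1-\Delta)^{-1}$, and restricting to $\Omega$. The map $u\mapsto u-\mathcal N(1-\Delta)u$ is a bounded projection of $X^s$ onto $\mathcal H^s$. Thus

$$X^s=\mathcal N L^2(\Omega)\oplus\mathcal H^s.\tag{10}$$

The projection sends $C^\infty(\overline\Omega)$ into $\mathcal H^2$. By Lemma 4, $\mathcal H^2$ is dense in $\mathcal H^s$. We claim that, for $0\le r\le1$, the traces on $\mathcal H^2$ extend to isomorphisms

$$\gamma_D:\mathcal H^{r+1/2}\to H^r(\Gamma),\qquad\gamma_N:\mathcal H^{r+1/2}\to H^{r-1}(\Gamma).\tag{11}$$

*The case $r=1$.* For $h\in\mathcal H^2$, apply (8) and Lemma 2 to $h$ and its first derivatives. With (3) this gives

$$\|\gamma_Dh\|_{1,\Gamma}+\|\gamma_Nh\|_{0,\Gamma}\lesssim\|h\|_{3/2}.$$

By density the estimate holds on $\mathcal H^{3/2}$. Both maps are bijective by (2) and Lemma 3. Let $P:H^1(\Gamma)\to\mathcal H^{3/2}$ be the inverse of $\gamma_D$.

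*The Dirichlet trace for $r=0$.* Let $h\in\mathcal H^1$. By (8) and Lemma 2,
$$\|h\|_{1/2}\approx\|h\|+\|\gamma_Dh\|_{0,\Gamma}.$$
To remove $\|h\|$, put $g=\mathcal Nh-P\gamma_D\mathcal Nh$. Then $(1-\Delta)g=h$ and $\gamma_Dg=0$. By (3) and the case $r=1$, $\|\gamma_Ng\|_{0,\Gamma}\lesssim\|h\|$. Since $h$ and $g$ are orthogonal in $H^1(\Omega)$, (1) gives

$$\|h\|^2=-\langle\gamma_Dh,\gamma_Ng\rangle\lesssim\|\gamma_Dh\|_{0,\Gamma}\,\|h\|.$$

So $\|h\|_{1/2}\approx\|\gamma_Dh\|_{0,\Gamma}$. Hence $\gamma_D$ and $P$ extend to bounded maps between $\mathcal H^{1/2}$ and $L^2(\Gamma)$.

*The Dirichlet trace for all $r$.* For $0<r<1$, the map $P:H^r(\Gamma)\to\mathcal H^{r+1/2}$ is bounded by interpolation, and $\gamma_D:\mathcal H^{r+1/2}\to H^r(\Gamma)$ is bounded by (S4). For every $r\in[0,1]$ these maps are mutually inverse on the dense subspaces $H^1(\Gamma)$ and $\mathcal H^{3/2}$, hence everywhere.

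*The Neumann trace for all $r$.* The operator $\Lambda=\gamma_NP:H^1(\Gamma)\to L^2(\Gamma)$ is an isomorphism. It is symmetric, because (1) gives
$$\langle\psi,\Lambda\varphi\rangle=(\nabla P\psi,\nabla P\varphi)+(P\psi,P\varphi).$$
Its adjoint is therefore an isomorphism $L^2(\Gamma)\to H^{-1}(\Gamma)$ that extends $\Lambda$. Interpolating this map and its inverse shows that $\Lambda:H^r(\Gamma)\to H^{r-1}(\Gamma)$ is an isomorphism. Since $\gamma_N=\Lambda\gamma_D$ on $\mathcal H^2$, (11) is proved.

Now let $\gamma$ be either trace. Define it on the first summand of (10) by (3), and on the second by (11). This is a bounded operator. It agrees with the classical trace on $C^\infty(\overline\Omega)$, since there both components lie in $H^2(\Omega)$. Uniqueness and compatibility follow from Lemma 4. Finally, $(1-\Delta,\gamma)$ sends $\mathcal NF+h$ to $(F,\gamma\mathcal NF+\gamma h)$, so it is an isomorphism by (11). ∎

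We record two consequences. Part (a), with $s=\frac12$ and $s=\frac32$, shows that

$$g\in X^{1/2}\text{ and }(\gamma_Dg=0\text{ or }\gamma_Ng=0)\quad\Longrightarrow\quad g\in X^{3/2},\quad\|g\|_{X^{3/2}}\lesssim\|g\|+\|\Delta g\|.\tag{12}$$

If $\gamma_Dg=0$, the term $\|g\|$ can be dropped, because $\|g\|^2\lesssim\|\nabla g\|^2=-(g,\Delta g)$. Next, by Lemma 4, Green's formula extends from smooth functions:

$$\omega(f,g)=\langle\gamma_Df,\gamma_Ng\rangle-\langle\gamma_Nf,\gamma_Dg\rangle,\qquad f\in X^{1/2},\ g\in X^{3/2}.\tag{13}$$

**Proof of (b).** By Lemma 4, boundedness, uniqueness and compatibility all follow from the estimate

$$\|\gamma_Du\|_{s-1/2,\Gamma}\lesssim\|u\|_s+\|\Delta u\|_{B^{s-2}_{2,1}(\Omega)},\qquad u\in C^\infty(\overline\Omega).\tag{14}$$

For $\frac12<s<\frac32$ this is (S4).

Let $s=\frac12$, and call the right side $m$. Extend $(1-\Delta)u$ to an element of $B^{-3/2}_{2,1}(\mathbb R^n)$ of norm $\lesssim m$, and apply $(1-\Delta)^{-1}$. This gives $v\in B^{1/2}_{2,1}(\mathbb R^n)$ of norm $\lesssim m$ such that $u-v\in\mathcal H^{1/2}$. In any chart, integration along vertical lines shows that the dyadic pieces of $v$ satisfy

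$$\int_{\mathbb R^{n-1}}|v_k(x',\phi(x')+r)|^2\,dx'\le2\|v_k\|_{L^2}\|\partial_nv_k\|_{L^2}\lesssim2^k\|v_k\|_{L^2}^2.$$

Averaging over $0<r<t$ and using the triangle inequality gives $[v]\lesssim m$. By Lemma 2, $[u-v]\lesssim m$. Now (8) gives (14).

For $s=\frac32$, apply the case $s=\frac12$ to $u$ and its first derivatives, and use (3). The identity $\gamma_Nu=\nu\cdot\gamma_D\nabla u$ on $X^{3/2}$ follows by density.

Finally, let $\varphi\in H^{s-1/2}(\Gamma)$, and let $g\in\mathring H^1(\Omega)$ solve $\Delta g=P\varphi$. By (12), $\|g\|_{3/2}\lesssim\|P\varphi\|$. So $\varphi\mapsto P\varphi-g$ is a bounded right inverse with harmonic values. ∎

## 6. Proof of Theorem B

We treat both traces at once, with the following notation.

| | $A_0$ | $\gamma$ | $\gamma'$ | $\mathscr G$ | $W$ |
|---|---|---|---|---|---|
| Dirichlet | $A_D$ | $\gamma_D$ | $\gamma_N$ | $\mathscr G_N$ | $L^2(\Gamma)$ |
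| Neumann | $A_N$ | $\gamma_N$ | $-\gamma_D$ | $\mathscr G_D$ | $H^1(\Gamma)$ |

By (1), $A_0$ is the operator of the closed form $(\nabla f,\nabla g)+(f,Vg)$ on $\mathring H^1(\Omega)$ or $H^1(\Omega)$, respectively. Hence it is self-adjoint. By Theorem A, $\gamma:X^{1/2}\to W^*$ is onto and $\gamma':X^{3/2}\to W$ is bounded.

**Step 1: the domain.** By (12), $\operatorname{dom}A_0=X^{3/2}\cap\ker\gamma$, and on this space all $X^s$-norms, $0\le s\le\frac32$, are equivalent. They are also equivalent to the Hilbert norm $\|(A_0+i)g\|$ and, in the Dirichlet case, to $\|\Delta g\|$. Formula (13) becomes

$$\omega(f,g)=\langle\gamma f,\gamma'g\rangle,\qquad f\in X^{1/2},\ g\in\operatorname{dom}A_0.\tag{15}$$

**Step 2: the kernel of $\gamma'$.** Let $g\in\operatorname{dom}A_0$ with $\gamma'g=0$. By (15), $\omega(f,g)=0$ for all $f\in C^\infty(\overline\Omega)$. This says that the zero extension of $g$ has its Laplacian in $L^2(\mathbb R^n)$. So the extension lies in $H^2(\mathbb R^n)$, and $g\in\mathring H^2(\Omega)$ by (S1). Conversely, both traces vanish on $\mathring H^2(\Omega)$ by (3). Thus

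$$\operatorname{dom}A_0\cap\ker\gamma'=\operatorname{dom}A_D\cap\operatorname{dom}A_N=\mathring H^2(\Omega).\tag{16}$$

Give $\mathscr G=\gamma'(\operatorname{dom}A_0)\cong\operatorname{dom}A_0/\mathring H^2(\Omega)$ the quotient norm

$$\|\psi\|_{\mathscr G}=\inf\{\|(A_0+i)g\|:g\in\operatorname{dom}A_0,\ \gamma'g=\psi\}.\tag{17}$$

Then $\mathscr G$ is a Hilbert space, continuously embedded in $W$, and $\gamma':\operatorname{dom}A_0\to\mathscr G$ is a bounded surjection.

**Step 3: the extension.** For $f\in X^0$, the form $\omega(f,g)$ vanishes for $g\in C_c^\infty(\Omega)$, hence for $g\in\mathring H^2(\Omega)$. Also $|\omega(f,g)|\le\|f\|_{X^0}\|g\|_{X^0}$. By (16), the formula

$$\langle\widetilde\gamma f,\gamma'g\rangle:=\omega(f,g)=(Af,g)-(f,A_0g),\qquad g\in\operatorname{dom}A_0,\tag{18}$$

defines a bounded operator $\widetilde\gamma:X^0\to\mathscr G^*$. Together with Step 1, this is (iv) and (v). By (18) and self-adjointness,

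$$\ker\widetilde\gamma=\operatorname{dom}A_0^*=\operatorname{dom}A_0.\tag{19}$$

This is the first assertion of (ii). With (16) it gives (iii).

**Step 4: density and compatibility.** By (15), for $f\in X^{1/2}$ the functional $\widetilde\gamma f$ is the restriction of $\gamma f\in W^*$ to $\mathscr G$.

Suppose $\varphi\in W^*$ annihilates $\mathscr G$. Write $\varphi=\gamma f$ with $f\in X^{1/2}$. Then $\widetilde\gamma f=0$, so $f\in\operatorname{dom}A_0$ by (19), and $\varphi=0$. Hence $\mathscr G$ is dense in $W$. Taking adjoints, restriction is a continuous embedding $W^*\hookrightarrow\mathscr G^*$ with dense range. By construction it respects the $L^2(\Gamma)$ pairing.

Under this embedding $\widetilde\gamma$ extends $\gamma$. By Lemma 4 it is the only continuous extension.

By (19) and this compatibility, the admissible sets in (vi) do not change when $X^{3/2},\gamma_D,\gamma_N$ are replaced by $X^0,\widetilde\gamma_D,\widetilde\gamma_N$. The norm equivalences in (vi) follow from (17) and Step 1. This completes (vi).

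**Step 5: boundary value problems.** Let $z\in\rho(A_0)$ and $\varphi\in\mathscr G^*$. By the Riesz representation theorem there is $f\in L^2(\Omega)$ with $\|f\|\le C\|\varphi\|_{\mathscr G^*}$ and

$$(f,F)=-\langle\varphi,\gamma'(A_0-\bar z)^{-1}F\rangle\qquad\text{for all }F\in L^2(\Omega).$$

Taking $F=(A-\bar z)g$ with $g\in C_c^\infty(\Omega)$ gives $(A-z)f=0$. Hence $f\in X^0$ and $\|f\|_{X^0}\le C\|\varphi\|_{\mathscr G^*}$. For general $g\in\operatorname{dom}A_0$ we then have

$$\omega(f,g)=-(f,(A_0-\bar z)g)=\langle\varphi,\gamma'g\rangle,$$

that is, $\widetilde\gamma f=\varphi$. By (19), a solution with $\varphi=0$ lies in $\ker(A_0-z)=\{0\}$. This proves (vii), after replacing $\varphi$ by $-\varphi$ in the Neumann case. Taking $z=i$ shows that $\widetilde\gamma$ is onto, which completes (i).

**Step 6: regularity.** Let $f\in X^0$ and $\frac12\le s\le\frac32$. Suppose $\widetilde\gamma f$ lies in $H^{s-1/2}(\Gamma)$ in the Dirichlet case, or in $H^{s-3/2}(\Gamma)$ in the Neumann case, with norm $m$. By Theorem A there is $h\in X^s$ with $\gamma h=\widetilde\gamma f$ and $\|h\|_{X^s}\lesssim m$. By (19), $f-h\in\operatorname{dom}A_0$. So (12) gives $f\in H^s(\Omega)$ and

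$$\|f\|_s\lesssim\|h\|_s+\|f-h\|+\|\Delta(f-h)\|\lesssim m+\|f\|+\|\Delta f\|.$$

In the Dirichlet case the term $\|f-h\|$, and with it $\|f\|$, can be dropped. Taking $s=r+\frac12$ and $s=\frac32-r$, respectively, proves the rest of (ii). ∎

**Remark.** Let $J=\gamma'(A_0+i)^{-1}:L^2(\Omega)\to L^2(\Gamma)$. By polar decomposition, $\mathscr G=\operatorname{ran}(JJ^*)^{1/2}$, and (17) equals $\|(JJ^*)^{-1/2}\psi\|_{0,\Gamma}$. The two operators $JJ^*$ are those called $\Lambda$ and $\Sigma$ in [BGM, Theorem 8.4]. So (17) is exactly the Hilbert structure used there.

## References

[BGM] J. Behrndt, F. Gesztesy, M. Mitrea, *Sharp boundary trace theory and Schrödinger operators on bounded Lipschitz domains*, Mem. Amer. Math. Soc. 307, no. 1550; arXiv:2209.09230. Numbering follows the arXiv version.

[BM] J. Behrndt, T. Micheler, *Elliptic differential operators on Lipschitz domains and abstract boundary value problems*, J. Funct. Anal. 267 (2014), 3657–3709.

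[Ca] L. Caffarelli, *A Harnack inequality approach to the regularity of free boundaries. Part I*, Rev. Mat. Iberoamericana 3 (1987), 139–162.

[CJS] R. Coifman, P. Jones, S. Semmes, *Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves*, J. Amer. Math. Soc. 2 (1989), 553–564.

[D1] B. Dahlberg, *Estimates of harmonic measure*, Arch. Rational Mech. Anal. 65 (1977), 275–288.

[D2] B. Dahlberg, *Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain*, Studia Math. 67 (1980), 297–314.

[DKPV] B. Dahlberg, C. Kenig, J. Pipher, G. Verchota, *Area integral estimates for higher order elliptic equations and systems*, Ann. Inst. Fourier 47 (1997), 1425–1461.

[FLZ] J. Feneuil, L. Li, J. Zhuge, *Stability of $L^p$ Dirichlet problem under small bi-Lipschitz transformations of domains*, arXiv:2602.08115 (2026).

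[FMM] E. Fabes, O. Mendez, M. Mitrea, *Boundary layers on Sobolev–Besov spaces and Poisson's equation for the Laplacian in Lipschitz domains*, J. Funct. Anal. 159 (1998), 323–368.

[GM] F. Gesztesy, M. Mitrea, *A description of all self-adjoint extensions of the Laplacian and Kreĭn-type resolvent formulas on non-smooth domains*, J. Anal. Math. 113 (2011), 53–172.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[JK1] D. Jerison, C. Kenig, *The Neumann problem on Lipschitz domains*, Bull. Amer. Math. Soc. 4 (1981), 203–207.

[JK2] D. Jerison, C. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995), 161–219.

[JK3] D. Jerison, C. Kenig, *The homogeneous and inhomogeneous Dirichlet problem*, arXiv:2602.19551 (2026).

[KKPT] C. Kenig, H. Koch, J. Pipher, T. Toro, *A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations*, Adv. Math. 153 (2000), 231–298.

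[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[Mi] M. Mitrea, *On Dahlberg's Lusin area integral theorem*, Proc. Amer. Math. Soc. 123 (1995), 1449–1455.

[PTW] S. Petermichl, S. Treil, B. Wick, *Carleson potentials and the reproducing kernel thesis for embedding theorems*, arXiv:math/0701851.

[Sa] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998), 176–201.

[Ve] G. Verchota, *Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains*, J. Funct. Anal. 59 (1984), 572–611.
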